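# Recovering the shape of cold atomic clouds smaller than the resolution limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that absorption images taken at several detunings determine the column density of an elongated atomic cloud that is narrower than the diffraction limit. Neither a parametric ansatz nor an independent atom number is needed. A Fourier transform over the detuning cuts the cloud into slices of given optical depth, which can be located one at a time. This gives closed formulas for the atom number and size of a cloud of any shape, and for the profile of any single-peaked cloud, symmetric or not. For clouds of width $w$, optical depth up to $b_0$ and a bounded number of peaks, we prove that the best achievable resolution at low noise $\eta$ is of order $w/M$, where $M\ln(1+4M/b_0)=\ln(1/\eta)$. For thick clouds this is of order $w/\sqrt{b_0\ln(1/\eta)}$, whereas a resonant image and the atom number can leave an error of order one.

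---

Trapped quantum gases are often both opaque and narrower than the point spread function of the optics that observes them. The usual analysis of absorption images then fails, because the logarithm does not commute with blurring. One remedy is to act on the atoms before detection, with structured light [1–3] or matter-wave magnification [4]. This gives very high resolution but requires additional fields.

The other remedy is to keep a uniform probe and to model the signal, with a correction factor [5] or an assumed transverse profile [6]. Litvinov *et al.* [7] turned the non-linearity of absorption into a resource. From a resonant image, a Gaussian ansatz and a separately measured atom number, they obtained sizes down to a quarter of their resolution. They noted that their method cannot reveal departures from the assumed shape. Recently, Andersen *et al.* [8] extracted temperatures and atom numbers from the optical spectrum of an unresolved Bose gas, by fitting a calibrated model of a condensate and its thermal cloud. In these approaches the shape is an input.

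Here we keep the uniform probe and make the shape an output. It is known in X-ray and Mössbauer spectroscopy that the spectrum of an inhomogeneous absorber reflects its distribution of thicknesses [9,10]. That distribution does not say where each thickness is found. Our main idea is that the detuning separates the contour lines of the cloud, so that each can be located from a blurred image, much as molecules are in localization microscopy [11].

In the first section, we derive an exact relation between blurred intensity images and slices of the cloud. In the second, we deduce the size and the profile, and we prove matching upper and lower bounds on the resolution. All results are analytical.

## Beer-Lambert law versus detuning for objects below imaging resolution

We use the geometry of Ref. [7]. The probe propagates along $Oz$, and the cloud is unresolved along $Ox$ and locally invariant along $Oy$. Let $\tilde n(x)$ be the column density, $\sigma_0$ the resonant cross section, and $\tau=\sigma_0\tilde n/4$ one quarter of the optical depth. We suppose that $\tau$ vanishes outside a window $|x|\le w/2$, and that $0\le\tau\le\tau_0=b_0/4$ with $\tau_0\ge1$.

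At detuning $\delta$ from a line of width $\Gamma$, the field transmission is $t=\exp[-2\tau/(1-2i\delta/\Gamma)]$. Setting $\delta=-(\Gamma/2)\cot(\varphi/2)$ and $\zeta=e^{i\varphi}$ gives

$$
t=e^{-\tau(1-\zeta)}=\sum_{n\ge0}P_n(\tau)\,\zeta^n,\qquad P_n(\tau)=e^{-\tau}\frac{\tau^n}{n!}. \tag{1}
$$

The transmission is thus the generating function of a Poisson variable $\nu$ of mean $\tau$. Its $n$-th harmonic selects the part of the cloud where $\tau\simeq n\pm\sqrt n$.

An aperture that passes transverse wave vectors $|q|\le K=2\pi\,\mathrm{NA}/\lambda$ forms the normalized image field

$$
E(X,\zeta)=1-\int\frac{\sin K(X-x)}{\pi(X-x)}\,[1-t(x,\zeta)]\,dx . \tag{2}
$$

The camera records $I=|E|^2$. We consider the unresolved regime $\kappa\equiv Kw\le1$.

The lack of resolution gives us the phase. For $|\zeta|\le1$ we have $|1-t|\le2$, hence $|1-E|\le2\kappa/\pi<1$. Therefore $\ln E$ is analytic in the unit disc, and it is real at $\zeta=0$. Its real part on the circle is $\frac12\ln I$, so that

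$$
\ln E=\frac{D_0}{2}+\sum_{n\ge1}D_n\zeta^n,\qquad D_n(X)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-in\varphi}\ln I . \tag{3}
$$

This is the logarithmic Kramers-Kronig relation [12], applied at each point of the image.

Next we extract moments that the aperture does not affect. For an integer $J\ge1$, and with $\mathrm{sinc}\,s=\sin s/s$, define

$$
v(x)=\mathrm{sinc}^2\frac{Kx}{2J+2},\qquad \xi(x)=\int_0^x v(x')\,dx' .
$$

The spectra of $v$ and of the bounded function $\xi$ lie in $|q|\le K/(J+1)$. For $j\le J$, the function $\xi^jv$ is then integrable, with spectrum in $|q|\le K$, and convolution with the kernel of Eq. (2) leaves it unchanged. Hence

$$
A_j(\zeta)\equiv\int\xi(X)^j\,v(X)\,[1-E(X,\zeta)]\,dX=\int\xi^j\,(1-t)\,d\xi . \tag{4}
$$

We use $\xi$ as the coordinate from now on. In the window $1-\kappa^2/192\le d\xi/dx\le1$, so lengths in $\xi$ and in $x$ differ by less than $0.6\%$.

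Let $m_{j,n}$ be the sum of the Fourier coefficients of $A_j(e^{i\varphi})$ of orders $0$ to $n$. Equations (1) and (4) give

$$
m_{j,n}=\int\xi^j\,Q_n(\tau(\xi))\,d\xi,\qquad Q_n(\tau)=\Pr(\nu>n)=\int_0^\tau P_n(u)\,du . \tag{5}
$$

We call $Q_n(\tau(\xi))$ the $n$-th slice. It is a smoothed indicator of the region $\tau>n$. Since $\sum_nQ_n(\tau)=\tau$, the slices add up exactly to the cloud. Equations (3)–(5) give their unblurred moments from intensity images alone.

These steps are stable. We denote measured quantities by hats, and the rms norm over $\varphi$ by $\|\cdot\|$. We allow any errors, random or systematic, such that

$$
\langle\|\hat I(X,\cdot)-I(X,\cdot)\|^2\rangle\le\eta^2\quad\text{for every }X. \tag{6}
$$

Clip $\hat I$ to the physical range $[(1-2/\pi)^2,(1+2/\pi)^2]$. The logarithm then multiplies errors by at most $(1-2/\pi)^{-2}$, Eq. (3) by at most $1/\sqrt2$, and exponentiation by at most $1+2/\pi$. The product of these factors is below $9$. Integrating over $X$, and using the Cauchy-Schwarz inequality for the partial sums, we get

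$$
\langle\|\hat A_j-A_j\|\rangle\le\frac{18\,\eta}{j+1}\Big[\frac{\pi(J+1)}{K}\Big]^{j+1},\qquad e_{j,n}\equiv|\hat m_{j,n}-m_{j,n}|\le\sqrt{n+1}\,\|\hat A_j-A_j\| . \tag{7}
$$

Finitely many images suffice. By Eq. (1), $I$ differs from a trigonometric polynomial of degree $n$ by at most $1.2\,Q_n(\tau_0)$. Interpolation from $2n+1$ equally spaced angles therefore adds at most $3Q_n(\tau_0)$ to $\eta$. With $L=\ln(1/\eta)$, the Chernoff bound gives $Q_n(\tau_0)\le\eta$ for $n=\tau_0+O(\sqrt{\tau_0L}+L)$. Pixels of size at most $1/K$ oversample $I$, whose spectrum lies in $|q|\le2K$, so pixelation only multiplies $\eta$ by a numerical constant.

Four physical assumptions underlie these equations.

1. The atoms respond linearly, through a single Lorentzian line.
2. Diffraction inside the cloud is negligible.
3. The profile is the same in all images.
4. The image is in focus and $\kappa\le1$, which can be enforced with a slit in the Fourier plane.

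## Theoretical results

### Analysis of the sub-resolution transverse size

We have $\sum_nQ_n=\langle\nu\rangle=\tau$ and $\sum_nnQ_n=\langle\nu(\nu-1)\rangle/2=\tau^2/2$. Equation (5) thus gives the linear density and the effective width:

$$
n_{1D}=\frac4{\sigma_0}\sum_nm_{0,n},\qquad w_{\rm eff}\equiv\frac{(\int\tau\,d\xi)^2}{\int\tau^2d\xi}=\frac{\big(\sum_nm_{0,n}\big)^2}{2\sum_nn\,m_{0,n}} . \tag{8}
$$

In the coordinate $\xi$, these formulas are exact for every shape and every optical depth. For a Gaussian, $w_{\rm eff}=2\sqrt\pi\,\sigma_x$, where $\sigma_x$ is the size measured in Ref. [7]. Both external inputs of that method have disappeared, and $w_{\rm eff}$ requires no calibration of $\sigma_0$.

### Transverse profile

Suppose now only that $\tau$ has a single peak, meaning that it is non-decreasing and then non-increasing. We take $J=1$ and replace each slice by a box with the same area and center. Let $B_n$ be the interval of length $\hat m_{0,n}$ centered at $\hat m_{1,n}/\hat m_{0,n}$, using real parts, and empty if $\hat m_{0,n}\le0$. The reconstruction is

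$$
\hat\tau(\xi)=\sum_{n<\tau_0}\mathbf 1_{B_n}(\xi). \tag{9}
$$

It involves no fit, and its error obeys

$$
\int|\hat\tau-\tau|\,d\xi\le9\int\sqrt\tau\,d\xi+\sum_{n<\tau_0}\Big[e_{0,n}+2\sqrt{e_{1,n}+w\,e_{0,n}/2}\Big]. \tag{10}
$$

By Eq. (7), the mean error is $O(\tau_0^{-1/2})$ relative to $w\tau_0$ as soon as $\eta\le\kappa^2\tau_0^{-3/2}$.

To prove Eq. (10), we first ignore the noise and put the origin at the peak. The level set $S_u=\{\tau>u\}$ is an interval with ends $-r_-(u)\le0\le r_+(u)$. Draw $u$ at random with density $P_n(u)$. By Eq. (5), the slice is the average of $\mathbf 1_{S_u}$, and

$$
m_{0,n}=\langle r_++r_-\rangle,\qquad m_{1,n}=\tfrac12\langle r_+^2-r_-^2\rangle .
$$

Hence $B_n$ is the mean interval $[-\langle r_-\rangle,\langle r_+\rangle]$ translated by

$$
\Delta_n=\frac{s_+^2-s_-^2}{2m_{0,n}}, \tag{11}
$$

where $s_\pm$ are the standard deviations of $r_\pm$.

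Let $V_n=Q_n(1-Q_n)$, and let primes denote independent copies. The $L^1$ distance from the slice to the mean interval is at most

$$
\sum_\pm\big\langle|r_\pm-\langle r_\pm\rangle|\big\rangle\le\sum_\pm\langle|r_\pm-r_\pm'|\rangle=2\int V_n\,d\xi .
$$

The translation costs $2\min(|\Delta_n|,m_{0,n})\le2\sqrt{|\Delta_n|m_{0,n}}\le\sqrt2\,(s_++s_-)$. Each $r_\pm$ is an integral of indicators of variance $V_n$, so Minkowski's inequality gives $s_++s_-\le\int\sqrt{V_n}\,d\xi$.

It remains to sum over $n$, for which we need three bounds.

- $\sum_n2V_n=\langle|\nu-\nu'|\rangle\le\sqrt{2\tau}$.
- $\sum_n\sqrt{V_n}\le4.5\sqrt\tau$. For $\tau\le1$, this follows from $V_n\le\tau^{n+1}/(n+1)!$. For $\tau\ge1$, the fourth central moment of $\nu$ is at most $4\tau^2$. Thus $\sqrt{V_n}\le\min(1/2,\,2\tau/d_n^2)$, with $d_n=n+1-\tau$ for $n\ge\tau$ and $d_n=\tau-n$ otherwise. Comparison with an integral bounds the sum by $4\sqrt\tau+1/2$.
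- The omitted slices sum to $\sum_{n\ge\tau_0}Q_n\le\langle(\nu-\tau)_+\rangle\le\sqrt\tau/2$.

Since $\sqrt2+4.5\sqrt2+1/2<9$, we obtain the first term of Eq. (10).

Finally we restore the noise, with the origin at the center of the window. Changing the length of a box costs at most $e_{0,n}$. Moving its center from $c$ to $\hat c$ costs at most $2\sqrt{\hat m_{0,n}|\hat c-c|}$. As $|c|\le w/2$, we have $\hat m_{0,n}|\hat c-c|=|\hat m_{1,n}-c\,\hat m_{0,n}|\le e_{1,n}+we_{0,n}/2$. This completes the proof.

Equation (10) is a worst-case bound, and Eq. (11) is more informative for a given cloud. Take a skewed triangle of height $\tau_0$ with feet at $-\ell_-$ and $\ell_+$. The variable $u$ has mean and variance $n+1$. Up to the Poisson tail $1-Q_n(\tau_0)$, the box $B_n$ is therefore the true level set $S_{n+1}$ shifted by

$$
\Delta_n=\frac{(\ell_+-\ell_-)(n+1)}{2\tau_0(\tau_0-n-1)} .
$$

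At half height and for $b_0=100$, this bias is about $2\%$ of the asymmetry $\ell_+-\ell_-$.

### Resolution limit

We now allow several peaks and ask how well any method can do. Let $\mathcal C_p$ be the set of profiles for which the window can be cut into at most $2p$ intervals on which $\tau$ is monotone. It contains all clouds with at most $p$ peaks.

Let $\mathcal E$ be the smallest mean error $\langle\int|\hat\tau-\tau|\,dx\rangle$ that a reconstruction can guarantee for all $\tau\in\mathcal C_p$ and all noise obeying Eq. (6). Define $M>0$ by

$$
M\ln(1+M/\tau_0)=L=\ln(1/\eta). \tag{12}
$$

Our main result is the following. *There is a constant $C_p$, depending only on $p$, such that whenever $L\ge C_p\ln(2\tau_0/\kappa)$,*

$$
\frac{w\tau_0}{270\,M}\le\mathcal E\le C_p\,\frac{w\tau_0}{M}. \tag{13}
$$

*The lower bound holds even if the atom number is known and the profile is known to be monotone.*

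The ratio $\mathcal E/\tau_0$ is the error on the level sets, averaged over their heights. The resolution is therefore of order $w/M$. We have $M\simeq\sqrt{\tau_0L}$ for $L\ll\tau_0$, and $M\simeq L/\ln(L/\tau_0)$ for $L\gg\tau_0$. The same two regimes govern the estimation of the mixing law of a Poisson mixture [13]. That problem is the analogue of finding only the lengths of the level sets. Equation (13) shows that their positions are obtained at the same rate.

For comparison, consider the profile equal to $\tau_0$ on one half of the window and to $\tau_0/3$ on the other, together with its mirror image. They have the same atom number, and their resonant transmissions differ by at most $e^{-2\tau_0/3}$. For $\tau_0\ge2L$ their resonant images agree within $\eta$. Any analysis of the data used in Ref. [7] then errs by at least $w\tau_0/3$ on one of them. Scanning the detuning gains a factor of order $\sqrt{\tau_0L}$.

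*Upper bound: reduction to two profiles.* We set $w=1$ and $J=2^{8p+1}$, and write $C$ for constants that depend only on $p$. Equation (12) implies $\sqrt L\le M\le\tau_0+2L$. By choosing $C_p$ large, we can thus make $M$ large and $\eta$ smaller than any fixed power of $\kappa/(\tau_0M)$.

Choose $\hat\tau\in\mathcal C_p$ that minimizes $\sum_{j\le J}\|A_j[\hat\tau]-\hat A_j\|$ to within $\eta$. By Eq. (7), the mean of $\sum_j\|A_j[\hat\tau]-A_j[\tau]\|$ is at most $C\eta\kappa^{-J-1}\le\eta^{3/4}$. By Markov's inequality, this sum exceeds $\eta^{1/3}$ with probability at most $1/M$. That event contributes at most $\tau_0/M$ to the mean error.

It therefore suffices to show that $\int|\tau_1-\tau_2|\,d\xi\le C\tau_0/M$ for any $\tau_1,\tau_2\in\mathcal C_p$ such that $F_j=A_j[\tau_1]-A_j[\tau_2]$ satisfies $\|F_j\|\le\eta^{1/3}$ for all $j\le J$.

*Sharpening the slices.* The Taylor coefficients $c_n$ of the entire function $F_j$ obey $|c_n|\le\eta^{1/3}$ and, by Eq. (1), $|c_n|\le(e\tau_0/n)^n$. Set

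$$
\Omega=\frac{M}{108\,\tau_0},\qquad \rho=\sqrt{1+\Omega^2},\qquad n_0=\lceil e^2\tau_0(1+\Omega)\rceil .
$$

Since $F_j(1)=0$, we have for real $|\omega|\le\Omega$

$$
\frac{|F_j(1+i\omega)|}{|\omega|}\le\sum_nn|c_n|\rho^n\le n_0^2\,\eta^{1/3}\rho^{n_0}+\sum_{n>n_0}ne^{-n}\le M^{-J-2}. \tag{14}
$$

The last step uses $M/15\le n_0\le9\tau_0(1+\Omega)$ and $(1+\Omega)\ln(1+\Omega^2)\le4\Omega\ln(1+\Omega)$. These give $n_0\ln\rho\le18\tau_0\Omega\ln(1+\Omega)\le L/6$.

At $\zeta=1+i\omega$, the transmission is the pure phase $e^{i\omega\tau}$. We combine these phases into a sharper step. Let $g(s)\propto\mathrm{sinc}^{2J+6}[s/(2J+6)]$ have unit integral. Its Fourier transform $\tilde g$ is bounded by $1$ and vanishes outside $[-1,1]$. The function $\Theta_u(\tau)=\int_{-\infty}^{\Omega(\tau-u)}g$ satisfies

$$
\Theta_u(\tau_1)-\Theta_u(\tau_2)=\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi i\omega}\,\tilde g(\omega/\Omega)\,e^{-i\omega u}\,(e^{i\omega\tau_1}-e^{i\omega\tau_2}).
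$$

Write the left side as $G+R$, with $G=\mathbf 1_{\tau_1>u}-\mathbf 1_{\tau_2>u}$. Equation (14) and the decay of $g$ give, for each level $u$ and each $j\le J$,

$$
\Big|\int\xi^j(G+R)\,d\xi\Big|\le M^{-J-1},\qquad |R|\le C\sum_{i=1,2}(1+\Omega|\tau_i-u|)^{-2J-4}. \tag{15}
$$

*Locating the contours.* Define, with integrals over the window,

$$
\mu(u)=\frac1M+\sum_{i=1,2}\int\frac{d\xi}{(1+\Omega|\tau_i-u|)^2},\qquad\text{so that}\quad\int_0^{\tau_0}\mu\,du\le\frac{433\,\tau_0}M .
$$

Since $\int|\tau_1-\tau_2|\,d\xi=\int_0^{\tau_0}du\int|G|\,d\xi$, we only need to prove that $\int|G|\,d\xi\le C\mu$ at each level.

Mark the ends of the monotone pieces of both profiles, and the point where each piece crosses the level $u$, if any. There are at most $8p$ marks, and $G$ is constant between consecutive ones. Let $d(\xi)$ be the distance to the nearest mark.

From any point, monotonicity lets us move to a mark without increasing $|\tau_i-u|$. Hence $\mu\ge d(\xi)\,(1+\Omega|\tau_i(\xi)-u|)^{-2}$, and

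$$
|R|\le C\,(1+d/\mu)^{-J-2}. \tag{16}
$$

Let $D$ be the length of the longest gap between marks on which $G\neq0$, so that $\int|G|\,d\xi\le8pD$. We may assume $D>\mu$. Order the marks $a_1,a_2,\dots$ by increasing distance $X_i\ge D/2$ from the midpoint of that gap, and set

$$
\Pi(\xi)=\pm\prod_i\Big(\frac{\xi-a_i}{X_i}\Big)^{k_i},\qquad k_i\in\{2^i-1,\,2^i\}.
$$

As in the Markov moment problem [14], we choose the sign and the parities so that $\Pi G\ge0$ everywhere. The degree is at most $J$. On the middle half of the gap $|\Pi|\ge2^{-J}$, so $\int\Pi G\,d\xi\ge2^{-J-1}D$.

The growing exponents keep $\Pi$ small near every mark. Let $a_i$ be the mark nearest to $\xi$.

- Each linear factor of index $l>i$ is at most $(d+X_i+X_l)/X_l\le2+2d/D$ in modulus.
- Each factor of index $l<i$ is at most $2(d+2X_i)/D$. Because $k_i\ge\sum_{l<i}k_l$, it can be paired with one of the factors $d/X_i$. The pair is at most $(2+2d/D)^2$.
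- Each remaining factor $d/X_i$ is at most $2d/D$.

Thus $|\Pi|\le(2+2d/D)^J\le2^J(1+d/\mu)^J$, and Eq. (16) gives $\int|\Pi R|\,d\xi\le C\mu$.

The moduli of the coefficients of $\Pi$ sum to at most $(3/D)^J\le(3M)^J$. Equation (15) then gives $|\int\Pi(G+R)\,d\xi|\le3^J/M\le3^J\mu$. Together, these three estimates yield $D\le C\mu$, which proves the upper bound.

*Lower bound.* We return to the coordinate $x$ and build two clouds with almost identical images. Let $n=\lceil8M\rceil\ge25$ and $a=w/(6n)$. For $u<\tau_0/3$, the level sets of the profiles $\tau_\pm$ fill the window. At height $u=\tau_0(2+\cos\vartheta)/3$, with $0\le\vartheta\le\pi$, they are the intervals $[-w/2,x_\pm]$, where

$$
x_\pm=-\frac w2\cos\vartheta\pm a\sin^2\vartheta\,\sin n\vartheta .
$$

The derivative of $\sin^2\vartheta\sin n\vartheta$ with respect to $\cos\vartheta$ is at most $n+2$ in modulus. So $x_\pm$ decreases with $u$, and both profiles are monotone. Their atom numbers are equal, since $\int_0^\pi\sin^3\vartheta\sin n\vartheta\,d\vartheta=0$. Their distance is

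$$
\int|\tau_+-\tau_-|\,dx\ge\frac{2a\tau_0}3\int_0^\pi\sin^3\vartheta\,\sin^2n\vartheta\,d\vartheta\ge\frac{w\tau_0}{15\,n}. \tag{17}
$$

Using $1-t=(1-\zeta)\int_0^\tau e^{-(1-\zeta)u}du$, the difference of their scattered amplitudes is

$$
f(q)\equiv\int e^{-iqx}(t_--t_+)\,dx=\frac{\tau_0(1-\zeta)}6\int_{-\pi}^{\pi}\Psi(\vartheta,n\vartheta)\,d\vartheta,
$$

$$
\Psi(\vartheta,\psi)=\frac2q\,\sin(qa\sin^2\vartheta\sin\psi)\,\sin\vartheta\;e^{iq(w/2)\cos\vartheta-(1-\zeta)u(\vartheta)} .
$$

This function is entire and periodic in $\vartheta$, and odd in $\psi$. We expand it in harmonics $e^{im\psi}$, all with $m\neq0$, and shift each contour to $\mathrm{Im}\,\vartheta=s\,\mathrm{sgn}\,m$. This gains a factor $e^{-|m|ns}$.

We choose $s=\frac12\ln(1+n/\tau_0)$, for which $ns\ge4L$ and $\tau_0\sinh^2s=n^2/[4(n+\tau_0)]\le ns/2$. Write $1-\zeta=r+i\beta$, where $0\le r\le2$ and $\beta^2\le2r$. On the shifted contours,

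$$
-\mathrm{Re}[(1-\zeta)u]\le\frac{\tau_0}3\Big[r(\cosh s-2)+\sqrt{2r}\,\sinh s\Big]\le\frac{\tau_0}2\sinh^2s\le\frac{ns}4 .
$$

For $|q|w\le1$ and real $\psi$, the other factors of $\Psi$ are bounded by

$$
2a\cosh^3\!s\;\exp\Big(\frac{\sinh s}2+\frac{\cosh^2s}{6n}\Big)\le2a\exp\Big(\frac5{12}+\frac{ns}8+\frac{37s}{12}\Big)\le4a\,e^{ns/4}.
$$

Hence $|\Psi|\le4ae^{ns/2}$. Since $\sum_{m\ne0}e^{-|m|ns}\le4e^{-ns}$, we obtain at every detuning

$$
|f(q)|\le w\tau_0\,e^{-ns/2}\le w\tau_0\,\eta^2\qquad(|q|\le K). \tag{18}
$$

By Eq. (2), the two images differ by at most $1.1\,\tau_0\eta^2\le\eta$ everywhere. One data set is then compatible with both clouds, and any reconstruction errs on one of them by half the distance (17). As $n\le9M$, this proves Eq. (13).

*Shot noise.* The limit is not due to our use of a camera. Let coherent probes send a total of $N_\gamma$ photons through the window, at any chosen detunings, and put $\eta=N_\gamma^{-1/2}$. By Eq. (18) and Parseval's theorem, the two coherent states behind the aperture have a squared overlap of at least $\exp(-\kappa\tau_0^2\eta^2/\pi)$, which is close to one. No measurement on this light can then distinguish the clouds reliably [15].

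Conversely, spreading these photons over $n'=O(\tau_0+\ln N_\gamma)$ images, with pixels of size $1/K$, gives Eq. (6) with $\eta^2=O(n'/N_\gamma)$. Once $N_\gamma$ exceeds a fixed power of $2\tau_0/\kappa$, ordinary absorption imaging therefore matches the best detection scheme behind the same aperture, up to a factor that depends only on $p$.

### Discussion and conclusion

We have shown that a uniform weak probe can measure the shape of an unresolved cloud. Equation (8) gives the size and atom number of any cloud, Eq. (9) gives the profile of a single-peaked one, and Eq. (13) gives the optimal resolution for any fixed number of peaks. Some restriction on the peaks is unavoidable, since two interleaved combs have indistinguishable images when their teeth are fine enough.

Our constants are not optimized. Equation (10) is informative only for optical depths of several hundred, although the triangular example shows that Eq. (9) can be accurate well below this. The constant $C_p$ is very large, so Eq. (13) should be read as a scaling law. We have not tested the method experimentally or numerically.

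The thin-sample assumption is more demanding than in Ref. [7]. Let $l$ be the depth of the cloud, $k=2\pi/\lambda$, and let $\tau_z$ and $t_z$ be the values of $\tau$ and $t$ accumulated up to $z$. Paraxial propagation does not increase the $L^2$ norm, so the error on the outgoing field is at most $l/2k$ times the largest $L^2$ norm of $\partial_x^2t_z$. From $|1-\zeta|^2=2\,\mathrm{Re}(1-\zeta)$ we get

$$
|\partial_x^2t_z|\le\frac{(\partial_x\tau_z)^2}{\tau_z}+\frac{|\partial_x^2\tau_z|}{\sqrt{\tau_z}},
$$

which is of order $\tau_0/w^2$ for a smooth cloud. One should thus require $l\ll kw^2/\tau_0$ and count the residual error in $\eta$. The same holds for errors due to hyperfine structure, Doppler broadening and multiple scattering [16]. In particular, we do not claim sub-wavelength resolution.

The method calls for a closed optical transition, a tunable probe and a slit. For $w=10\,\mu$m and $\lambda=461$ nm, the conditions on the optics are $\mathrm{NA}\le0.007$ along $Ox$ and pixels below $10\,\mu$m. It may therefore suit elongated gases whose transverse profile is itself the unknown, in experiments with little optical access.
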